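\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\providecommand{\norm}[1]{\lVert#1\rVert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Critical Points for Elliptic Equations Created by a Conducting Dumbbell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper deals with critical points of solutions to $\nabla\cdot\sigma\nabla u=0$ in a bounded domain of $\Rm^3$, when the boundary condition is fixed in advance. Alberti, Bal and Di Cristo proved that, whatever this condition, $\nabla u$ vanishes somewhere for an open set of smooth conductivities $\sigma$. We give a short and elementary proof. Two opposite point charges added to the harmonic solution create a saddle point. The same potential is then approximated by placing in the domain two small conductors joined by a thin straight wire. The approximation requires only the Dirichlet principle and the fact that a segment has zero capacity.

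The construction takes place in an arbitrarily small interior ball. As a result, the boundary data need not be continuous, and the argument also applies to Neumann data and to finitely many boundary conditions.
\end{abstract}

\section{Introduction}

Let $X\subset\Rm^n$ be a bounded Lipschitz domain and fix $g\in H^{\frac12}(\partial X)$. For a positive {\em conductivity} $\sigma\in C^\infty(\overline X)$, write $u^\sigma\in H^1(X)$ for the solution of
\begin{equation}\label{eq:ell}
-\nabla\cdot\sigma\nabla u^\sigma=0\quad\text{in }X,\qquad u^\sigma=g\quad\text{on }\partial X.
\end{equation}
The question is whether $\sigma$ can be chosen so that $\nabla u^\sigma$ vanishes at some point of $X$.

The answer depends on the dimension. In a simply connected planar domain, a boundary value with a single oscillation rules out critical points for every $\sigma$ \cite{A86,AM94}. For $n=3$, examples with critical points are given in \cite{An02,B13}, and interlocked conducting rings were used in \cite{BMN04,C15} to make the Jacobian of three solutions change sign. Alberti, Bal and Di Cristo \cite[Theorem 1]{ABD17} then showed that in $\Rm^3$ no boundary value rules out critical points. Our purpose is to give a simple proof of their theorem, in the following slightly stronger form.

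\begin{theorem}\label{thm:main}
Let $X\subset\Rm^3$ be a bounded Lipschitz domain, $g\in H^{\frac12}(\partial X)$ and $B\subseteq X$ an open ball. Then $u^\sigma$ has a critical point in $B$ for all $\sigma$ in a nonempty open set of conductivities $\sigma\in C^\infty(\overline X)$, $\sigma\ge1/2$. This set contains a conductivity equal to $1$ outside $B$.
\end{theorem}

In \cite{ABD17}, $g$ is also assumed to be continuous, and $\sigma$ is modified up to the boundary. We recover as well the extensions given there to several boundary conditions and several balls (Theorem~\ref{thm:multiple}), to Neumann data (Theorem~\ref{thm:neumann}) and to $n>3$ (Remark~\ref{rem:dim}).

The proof in \cite{ABD17}, which is the only one we know of, links the faces of a cylinder to two points of $\partial X$ by two interlocked, highly conducting handles. It relies on fractional Sobolev estimates for mixed boundary value problems in creased domains, on a series expansion in the contrast, on a reflection argument that identifies a saddle in the cylinder, and on a final smoothing of $\sigma$. We keep from that paper the plan of finding a stable saddle at infinite contrast and then perturbing it, but we produce the saddle by another mechanism.

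The idea is to start from the potential instead of the inclusion. Let $h$ be the harmonic extension of $g$, normalized so that $h(p)<0<h(q)$ at two points $p,q\in B$. Add a small positive charge at $p$ and the opposite charge at $q$. The resulting potential has a saddle near $p$, where the field of the charge cancels $\nabla h$. It also vanishes on two small closed surfaces around $p$ and $q$. Outside these surfaces, it is therefore the exact potential of two perfect conductors held at the same voltage and carrying no total charge. A wire between the conductors enforces these two conditions, and in three dimensions a thin wire has almost no other effect. The inclusion is thus a single dumbbell, away from $\partial X$.

Each ingredient is classical. The saddle is the stagnation point of a source in a uniform stream, known from Rankine's half-body \cite{Ba67}. Filling an equipotential surface with a conductor is the principle behind the method of images. That thin, highly conducting fibres can couple distant points in $\Rm^3$ is known in homogenization from the work of Fenchenko and Khruslov \cite{FK81} and of Camar-Eddine and Seppecher \cite{CS02}. Proposition~\ref{prop:wire} below is an elementary instance of this effect, and we prove it directly.

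The motivation for Theorem~\ref{thm:main} comes from hybrid inverse problems, in which $\sigma$ is recovered from interior data and the best stability estimates require a lower bound on $|\nabla u^\sigma|$; see \cite{AC18,ABD17}. The present form of the result shows that such a bound cannot be secured by the choice of $g$ even when $\sigma$ is known outside a small ball.

Section~\ref{sec:main} contains the construction, for Dirichlet data in \S\ref{sub:D} and for Neumann data in \S\ref{sub:N}. The thin wire is studied in section~\ref{sec:wire}. The proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:stable}, the four steps of \S\ref{sub:D}, Lemma~\ref{lem:cutoff} and Proposition~\ref{prop:wire}.

\section{Construction of Critical Points}
\label{sec:main}

Throughout, $X$ is connected; otherwise one argues on each component. Unless otherwise indicated, integrals are over $X$ and $\norm{\cdot}$ is the norm of $L^2(X)$. A critical point is {\em nondegenerate} if the Hessian is invertible there.

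\subsection{Dirichlet Boundary Conditions}
\label{sub:D}

We begin with the standard fact that such points survive perturbations.

\begin{lemma}\label{lem:stable}
Let $x_0$ be a nondegenerate critical point of $f$, and let $f_k\to f$ in $C^2$ near $x_0$. Then, for large $k$, $f_k$ has a nondegenerate critical point $x_k$, and $x_k\to x_0$.
\end{lemma}
\begin{proof}
Set $\Phi_k(x)=x-D^2f(x_0)^{-1}\nabla f_k(x)$. Given a small $r>0$, for large $k$ we have $|\Phi_k(x_0)-x_0|\le r/2$ and $|D\Phi_k|\le1/2$ on $\overline{B(x_0,r)}$. Thus $\Phi_k$ is a contraction of this ball. Its fixed point is a critical point of $f_k$, and is nondegenerate because $I-D\Phi_k$ is invertible.
\end{proof}

We restate the main theorem before proving it.

\begin{mainthm}
Let $X\subset\Rm^3$ be a bounded Lipschitz domain, $g\in H^{\frac12}(\partial X)$ and $B\subseteq X$ an open ball. Then $u^\sigma$ has a critical point in $B$ for all $\sigma$ in a nonempty open set of conductivities $\sigma\in C^\infty(\overline X)$, $\sigma\ge1/2$. This set contains a conductivity equal to $1$ outside $B$.
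\end{mainthm}

\begin{proof}
For constant $g$, every $u^\sigma$ is constant and there is nothing to prove. Otherwise, the harmonic extension $h$ of $g$ is analytic and not constant, so $\xi=\nabla h(p)\ne0$ for some $p\in B$. The open set $\{x\in B:h(x)>h(p)\}$ is nonempty, hence contains a point $q$ off the line $p+\Rm\xi$. After subtracting a constant from $g$, we have
\[
h(p)<0<h(q).
\]
Let $\gamma\subset B$ be the closed segment from $p$ to $q$.

\medskip

\emph{Step 1: Two charges create a saddle.}
For $z\in X$, let $G_z$ be the Green function, that is, $|x-z|^{-1}$ minus the harmonic function with the same boundary values. An integration by parts gives
\begin{equation}\label{eq:green}
\int\nabla G_z\cdot\nabla\psi\,dx=4\pi\psi(z)\qquad\text{if $\psi\in H^1_0(X)$ is constant near $z$.}
\end{equation}
For $\eps>0$ set
\[
v_\eps=h+\eps^2(G_p-G_q).
\]
This function is harmonic in $X\setminus\{p,q\}$, equals $g$ on $\partial X$, and takes the values $+\infty$ at $p$ and $-\infty$ at $q$. Since $G_p-G_q-|x-p|^{-1}$ is smooth near $p$, as $\eps\to0$ we have
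\[
\frac{v_\eps(p+\eps y)-h(p)}{\eps}\longrightarrow \xi\cdot y+\frac1{|y|}\qquad\text{in }C^2_{\rm loc}(\Rm^3\setminus\{0\}).
\]
The gradient $\xi-y/|y|^3$ of the limit vanishes at $y_0=\xi/|\xi|^{3/2}$, where the Hessian has eigenvalues $|y_0|^{-3}(2,-1,-1)$. By Lemma~\ref{lem:stable}, for small $\eps$ the function $v_\eps$ has a nondegenerate critical point
\[
x_\eps=p+\eps(y_0+o(1)),\qquad\text{with}\quad v_\eps(x_\eps)\to h(p)<0.
\]
Moreover $x_\eps\notin\gamma$ for small $\eps$, because $y_0$ is not parallel to $q-p$.

\medskip

\emph{Step 2: The charges are replaced by conductors.}
Take closed balls $B_p,B_q\subset B$, centred at $p$ and $q$, with $h<0$ on $B_p$ and $h>0$ on $B_q$. Fix $\eps$ so small that $v=v_\eps$ and $x_*=x_\eps$ satisfy
\[
v<0\text{ on }\partial B_p,\qquad v>0\text{ on }\partial B_q,\qquad x_*\in B_p\setminus\gamma,\qquad v(x_*)<0.
\]
Let $K_p$ be the connected component of $\{v>0\}$ containing $p$, let $K_q$ be that of $\{v<0\}$ containing $q$, and put $K=K_p\cup K_q$. Then $K_p\subset B_p$ and $K_q\subset B_q$. Hence $v=0$ on $\partial K$ and $x_*\notin\overline K$. Define
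\[
w=0\quad\text{in }K,\qquad w=v\quad\text{in }X\setminus K.
\]
Since $v$ is smooth near $\partial K$ and vanishes on it, $w$ is locally Lipschitz. It belongs to $H^1(X)$ and has trace $g$. If $\psi\in H^1_0(X)$ is constant on $K$, with the same value on both components, then $\nabla\psi=0$ in $K$ and \eqref{eq:green} yields
\begin{equation}\label{eq:orth}
\int\nabla w\cdot\nabla\psi\,dx=\int\nabla v\cdot\nabla\psi\,dx=4\pi\eps^2\bigl(\psi(p)-\psi(q)\bigr)=0.
\end{equation}

\medskip

\emph{Step 3: The conductors are joined by a wire.}
In view of \eqref{eq:orth}, Proposition~\ref{prop:wire} provides smooth conductivities $\sigma_\delta\ge1$, equal to $1$ outside $K\cup\{\dist(\cdot,\gamma)<\delta\}$, such that $u^{\sigma_\delta}\to w$ in $L^2(X)$ as $\delta\to0$. As $x_*\notin\overline K\cup\gamma$, there is a ball around $x_*$ in which $w=v$ and $\sigma_\delta=1$ for all small $\delta$. In this ball $u^{\sigma_\delta}-v$ is harmonic, so $u^{\sigma_\delta}\to v$ in $C^2$ near $x_*$. By Lemma~\ref{lem:stable}, for small $\delta$ the conductivity $\sigma_\delta$ belongs to
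\[
P=\{\sigma\in C^\infty(\overline X):\min\sigma>1/2,\ u^\sigma\text{ has a nondegenerate critical point in }B\}.
\]
It also equals $1$ outside $B$.

\medskip

\emph{Step 4: The set $P$ is open.}
Let $\sigma\in P$ and $\tau\to\sigma$ in $C^\infty(\overline X)$. The difference $z=u^\tau-u^\sigma\in H^1_0(X)$ solves
\[
-\nabla\cdot\tau\nabla z=\nabla\cdot\bigl((\tau-\sigma)\nabla u^\sigma\bigr).
\]
Testing with $z$ shows that $z\to0$ in $H^1(X)$. Interior regularity \cite[Theorem 8.10]{GT01} then gives $z\to0$ in $C^2_{\rm loc}(X)$. By Lemma~\ref{lem:stable}, $\tau\in P$ when $\tau$ is close to $\sigma$.
\end{proof}

\begin{remark}
Each $\sigma\in P$ even has a $C^{0,\alpha}$ neighbourhood in which critical points persist. Indeed, if $\tau\to\sigma$ in $C^{0,\alpha}$, the interior $C^{1,\alpha}$ estimates give $u^\tau\to u^\sigma$ in $C^1_{\rm loc}(X)$. The map in the proof of Lemma~\ref{lem:stable} then still sends a small closed ball into itself, and Brouwer's theorem applies.
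\end{remark}

\begin{remark}\label{rem:dim}
For $n>3$, replace $|x-z|^{-1}$ by $|x-z|^{2-n}$ and $\eps^2$ by $\eps^{n-1}$. The limit in Step 1 becomes $\xi\cdot y+|y|^{2-n}$, whose Hessian has eigenvalues proportional to $(n-1,-1,\dots,-1)$, and only the constants change elsewhere. For $n=2$ it is Lemma~\ref{lem:cutoff} that fails, since a segment in the plane has positive capacity.
\end{remark}

A thin dumbbell barely affects the solutions with other boundary values, so the construction can be repeated. The next statement contains Theorems 2 and 3 of \cite{ABD17}, because the $g_l$ need not be distinct.

\begin{theorem}\label{thm:multiple}
Let $X\subset\Rm^3$ be a bounded Lipschitz domain, $g_1,\dots,g_L\in H^{\frac12}(\partial X)$ and $B_1,\dots,B_L\subseteq X$ pairwise disjoint open balls. For all $\sigma$ in a nonempty open set of conductivities $\sigma\in C^\infty(\overline X)$, $\sigma\ge1/2$, and every $l$, the solution $u_l^\sigma$ of \eqref{eq:ell} with $g=g_l$ has a critical point in $B_l$.
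\end{theorem}
\begin{proof}
Discard the constant $g_l$, and shrink the balls so that their closures are disjoint and lie in $X$. We show by induction on $m$ that there is a smooth $\sigma\ge1$, equal to $1$ outside $B_1\cup\dots\cup B_m$, for which $u_l^\sigma$ has a nondegenerate critical point in $B_l$ for all $l\le m$. Openness then follows from Step 4.

Let $\sigma_0$ have this property for $m-1$, with $\sigma_0=1$ if $m=1$, and set $E(\phi)=\int\sigma_0|\nabla\phi|^2\,dx$. The function $h=u_m^{\sigma_0}$ is harmonic and not constant in the connected set $X\setminus\bigcup_{l<m}\overline{B_l}$, so it is not constant in $B_m$. Since $\sigma_0=1$ in $B_m$, Steps 1--3 apply in $B=B_m$, with $G_z$ the Green function of $\nabla\cdot\sigma_0\nabla$. One only has to insert the weight $\sigma_0$ in \eqref{eq:green} and \eqref{eq:orth}, and to use $E$ and $\sigma_0+ja$ in place of $\norm{\nabla\cdot}^2$ and $1+ja$ in the proof of Proposition~\ref{prop:wire}.

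Once $\gamma$ is fixed, $B_p$, $B_q$ and $\delta$ may be taken as small as we wish. For each small $\rho$ we thus obtain $\sigma\ge\sigma_0$, equal to $\sigma_0$ outside $\{\dist(\cdot,\gamma)<\rho\}$, such that $u_m^\sigma$ has a nondegenerate critical point in $B_m$. For $l<m$, put $f=u_l^{\sigma_0}$ and let $f_\rho$ be given by Lemma~\ref{lem:cutoff}. By the Dirichlet principle, $E(u_l^\sigma)\le\int\sigma|\nabla f_\rho|^2\,dx=E(f_\rho)$. Hence
\[
E(u_l^\sigma-f)=E(u_l^\sigma)-E(f)\le E(f_\rho)-E(f)\longrightarrow0\qquad\text{as }\rho\to0.
\]
As $\sigma=\sigma_0$ in $B_l$, it follows that $u_l^\sigma\to f$ in $C^2_{\rm loc}(B_l)$. By Lemma~\ref{lem:stable}, the earlier critical points persist for small $\rho$.
\end{proof}

\subsection{Neumann Boundary Conditions}
\label{sub:N}

Since the dumbbell stays away from $\partial X$, the type of boundary condition hardly matters. For $g\in H^{-\frac12}(\partial X)$ with $\langle g,1\rangle=0$, let $u^\sigma\in H^1(X)/\Rm$ now solve
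\begin{equation}\label{eq:neumann}
-\nabla\cdot\sigma\nabla u^\sigma=0\quad\text{in }X,\qquad\sigma\partial_\nu u^\sigma=g\quad\text{on }\partial X.
\end{equation}

\begin{theorem}\label{thm:neumann}
Let $X\subset\Rm^3$ be a connected bounded Lipschitz domain, $B\subseteq X$ an open ball, and $g\in H^{-\frac12}(\partial X)$ with $\langle g,1\rangle=0$. Then the solution of \eqref{eq:neumann} has a critical point in $B$ for all $\sigma$ in a nonempty open set of conductivities $\sigma\in C^\infty(\overline X)$, $\sigma\ge1/2$.
\end{theorem}
\begin{proof}
We may assume $g\ne0$. A solution $h$ for $\sigma=1$ is then not constant, and we choose $p$, $q$ and the additive constant in $h$ as before. The function $|x-p|^{-1}-|x-q|^{-1}$ has zero flux through $\partial X$, so we can subtract from it a harmonic function with the same normal derivative. Use the result in place of $G_p-G_q$. Steps 1 and 2 are unchanged, except that \eqref{eq:orth} becomes
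\begin{equation}\label{eq:orthN}
\int\nabla w\cdot\nabla\psi\,dx=\langle g,\psi\rangle\qquad\text{for all $\psi\in H^1(X)$ constant on $K$.}
\end{equation}
Step 3 holds with Proposition~\ref{prop:wireN} in place of Proposition~\ref{prop:wire}, and Step 4 holds with $z$ normalized to have zero mean.
\end{proof}

\section{The Conductivity Equation with a Thin Wire}
\label{sec:wire}

Let $\gamma\subset X$ be a closed segment. Set $d=\dist(\cdot,\gamma)$ and $T_\delta=\{d<\delta\}$, for small $\delta>0$. The usual logarithmic cutoff shows that a function can be set to zero near $\gamma$ at almost no cost in energy.

\begin{lemma}\label{lem:cutoff}
Let $w\in H^1(X)$ be locally Lipschitz. There exist $w_\delta\in w+H^1_0(X)$, vanishing on $T_\delta\cup\{w=0\}$, such that $w_\delta\to w$ in $H^1(X)$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Let $\eta_\delta$ equal $1$ where $d\le\delta$, $0$ where $d\ge\sqrt\delta$, and $2\log d/\log\delta-1$ in between. The surface $\{d=s\}$ has area at most $Cs$ for $s\le1$, so
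\[
\norm{\nabla\eta_\delta}^2\le\frac{4C}{|\log\delta|^2}\int_\delta^{\sqrt\delta}\frac{ds}{s}=\frac{2C}{|\log\delta|}.
\]
Thus $\eta_\delta\to0$ in $H^1(X)$. Since $w$ is Lipschitz near $\gamma$, we may take $w_\delta=(1-\eta_\delta)w$.
\end{proof}

In the rest of this section, $K$ is an open set with $\overline K\subset X$, each connected component of which meets $\gamma$, and $w\in H^1(X)$ is locally Lipschitz and vanishes on $K$.

\subsection{Dirichlet Boundary Conditions}

\begin{proposition}\label{prop:wire}
Assume that $w=g$ on $\partial X$ and that $\int\nabla w\cdot\nabla\psi\,dx=0$ for all $\psi\in H^1_0(X)$ constant on $K$. Then there exist $\sigma_\delta\in C^\infty(\overline X)$, with $\sigma_\delta\ge1$ and $\sigma_\delta=1$ outside $K\cup T_\delta$, such that the solutions of \eqref{eq:ell} satisfy $u^{\sigma_\delta}\to w$ in $L^2(X)$ as $\delta\to0$.
\end{proposition}
\begin{proof}
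Fix $\delta$. The open set $A=K\cup T_\delta$ is connected. Choose a smooth $a\ge0$ with $\{a>0\}=A$, for instance a rapidly convergent series of bump functions. Let $u_j$ solve \eqref{eq:ell} with $\sigma=1+ja$. The function $w_\delta$ of Lemma~\ref{lem:cutoff} vanishes on $A$, so the Dirichlet principle gives
\[
\norm{\nabla u_j}^2+j\int a|\nabla u_j|^2\,dx\le\norm{\nabla w_\delta}^2.
\]
Along a subsequence, $u_j$ converges weakly in $H^1(X)$ and strongly in $L^2(X)$ to some $u\in w+H^1_0(X)$. By lower semicontinuity, $\norm{\nabla u}\le\norm{\nabla w_\delta}$ and $\int a|\nabla u|^2\,dx=0$. Hence $u$ is constant on $A$, and $\psi=u-w$ is constant on $K$. By assumption, $\nabla w$ is then orthogonal to $\nabla(u-w)$, so that
\[
\norm{\nabla(u-w)}^2=\norm{\nabla u}^2-\norm{\nabla w}^2\le\norm{\nabla w_\delta}^2-\norm{\nabla w}^2.
\]
Pick $j$ with $\norm{u_j-u}\le\delta$ and set $\sigma_\delta=1+ja$. By the Poincar\'e inequality,
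\[
\norm{u^{\sigma_\delta}-w}\le\delta+C\bigl(\norm{\nabla w_\delta}^2-\norm{\nabla w}^2\bigr)^{1/2},
\]
with $C$ depending only on $X$. The right-hand side tends to $0$ by Lemma~\ref{lem:cutoff}.
\end{proof}

\subsection{Neumann Boundary Conditions}

Here the solutions of \eqref{eq:neumann} are normalized to have the same mean as $w$.

\begin{proposition}\label{prop:wireN}
If $w$ satisfies \eqref{eq:orthN}, then the conclusion of Proposition~\ref{prop:wire} holds for the solutions of \eqref{eq:neumann}.
\end{proposition}
\begin{proof}
Set $J(\phi)=\norm{\nabla\phi}^2-2\langle g,\phi\rangle$ and keep $A$, $a$ and $w_\delta$ as above. The solution $u_j$ for $\sigma=1+ja$ minimizes $J(\phi)+j\int a|\nabla\phi|^2\,dx$ over $H^1(X)$, so
\[
J(u_j)+j\int a|\nabla u_j|^2\,dx\le J(w_\delta).
\]
The functional $J$ is bounded below, and coercive on functions with a given mean. As before, a subsequence of $u_j$ converges in $L^2(X)$ to some $u\in H^1(X)$ that is constant on $A$ and satisfies $J(u)\le J(w_\delta)$. By \eqref{eq:orthN},
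\[
\norm{\nabla(u-w)}^2=J(u)-J(w)\le J(w_\delta)-J(w),
\]
which tends to $0$ with $\delta$. We choose $j$ as before and apply the Poincar\'e inequality for functions with zero mean.
\end{proof}

\end{document}
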